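\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fM}{f\overline{\mathcal M}{}^{\bR}_0}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\Tel}{\operatorname{Tel}}
\newcommand{\Aut}{\operatorname{Aut}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short construction of framed $E_2$ structures in Floer theory}
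\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abouzaid, Groman and Varolgunes showed that the symplectic cochains with support in a compact subset of a closed symplectic manifold have a model which is an algebra over the chains on the operad of framed stable genus $0$ curves, and which is strictly functorial for inclusions and symplectomorphisms. We give a shorter proof from the same analytic input. Floer data are placed on little discs and their necks are prescribed by monomials, so that one explicit homotopy removes all breaking. The comparison with the telescope comes from resolving the operad by representable modules. The argument covers all closed symplectic manifolds over fields of characteristic $0$, and arbitrary rings when classical transversality applies. It also shows that the comparison map is always a chain homotopy equivalence, which had been proved only over fields.
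\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Operations in Hamiltonian Floer theory}
Floer's cohomology groups \cite{Floer} carry a product defined by pairs of pants, and an operator defined by rotating loops \cite{Viterbo}. At the chain level these belong to a family of operations parametrised by the spaces $\fM(k)$ of stable genus $0$ curves with $k$ inputs and one output, with a tangent ray at each marked point and a gluing angle at each node. With $\fM(1)$ the circle, these spaces form an operad equivalent to the framed $E_2$ operad \cite{KSV}. We write $\cO$ for its operad of symmetric normalised cubical chains (Appendix \ref{sec:cubes}).

An action of $\cO$ on symplectic cochains was constructed by Abouzaid, Groman and Varolgunes \cite{AGV}. For Liouville domains, the $L_\infty$ part of the structure has other constructions \cite{BES,PS}. We know of no second proof of the full result, and the aim of this paper is to give a simpler one.

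\subsection{Symplectic cochains with support}
Let $(M,\omega)$ be a closed symplectic manifold and $\Bbbk$ a commutative ring. We work in either of the two settings of \cite{AGV}:
\begin{itemize}
\item[(V)] $\Bbbk$ is a field of characteristic $0$, and curves are counted virtually.
\item[(R)] $\Bbbk$ is arbitrary, every class in $\pi_2(M)$ of positive area has non-negative Chern number, and curves are counted for regular data. This includes the aspherical, monotone and Calabi--Yau cases.
\end{itemize}
Let $\Lambda$ be the Novikov ring of series $\sum a_iT^{\lambda_i}$ with $a_i\in\Bbbk$ and $0\le\lambda_i\to\infty$. Complexes over $\Lambda$ are $\bZ/2$-graded, and the completion of $C$ is $\widehat C=\varprojlim C/T^\lambda C$.

An \emph{object} $x=(H^x,J^x)$ consists of a non-degenerate Hamiltonian on $S^1\times M$, where $S^1=\bR/\bZ$, and a loop of compatible almost complex structures. Its Floer complex over $\Lambda$ is $\CF(x)$. In setting (R), all data are understood to be regular in the sense of Section \ref{sec:regular}; see also Remark \ref{rem:other}.

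An \emph{acceleration datum} for a compact set $K\subset M$ is a sequence of objects $y_i$ with monotone continuation data $\kappa_i$ from $y_i$ to $y_{i+1}$, whose Hamiltonians increase strictly to $0$ on $K$ and to $+\infty$ off $K$. For any sequence of chain maps $\kappa_i\colon C_i\to C_{i+1}$, set
\begin{equation}\label{eq:tel}
\Tel C_i=\bigoplus_i(C_i\oplus qC_i),\qquad d(qa)=\kappa_ia-a-q\,da,
\end{equation}
where $q$ is an odd symbol. Following \cite{Var}, the symplectic cochain complex $SC^*_M(K)$ with support $K$ is the completion of $\Tel\CF(y_i)$.

\subsection{Statement of results}
The first result is the main theorem of \cite{AGV}.

\begin{thm}\label{thm:main}
In both settings, each compact $K\subset M$ determines a complete torsion free complex $SC^*_{\cO}(K)$ over $\Lambda$, together with:
\begin{enumerate}
\item an action of the operad $\cO$;
\item maps of $\cO$-algebras $SC^*_\cO(K')\to SC^*_\cO(K)$ for $K\subset K'$, which compose strictly;
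\item isomorphisms of $\cO$-algebras $SC^*_\cO(K)\cong SC^*_\cO(\psi K)$ for symplectomorphisms $\psi$, which compose strictly and commute with the maps in (2).
\end{enumerate}
\end{thm}

The content of this statement lies in its relation to Floer theory, which the next two results supply. They correspond to Theorems 1.8 and 1.9 of \cite{AGV}.

\begin{thm}\label{thm:floer}
For each object $x$ with $H^x<0$ on $K$ there is a chain map $\iota_x\colon\CF(x)\to SC^*_\cO(K)$. These maps commute with monotone continuation maps up to specified homotopies. More generally, up to a specified homotopy, they intertwine the Floer operation of any cycle of Floer data with the action of the underlying cycle in $\cO$.
\end{thm}

\begin{thm}\label{thm:comparison}
The maps and homotopies of Theorem \ref{thm:floer} define a chain homotopy equivalence $SC^*_M(K)\to SC^*_\cO(K)$. It commutes with restriction maps up to a specified homotopy.
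\end{thm}

In \cite{AGV} the comparison map is shown to be a quasi-isomorphism, and a homotopy equivalence when $\Bbbk$ is a field. The stronger conclusion for all rings is stated there as an expectation.

\begin{rem}
In setting (V) we take one result from outside, namely Abouzaid's construction of virtual counts \cite{Abo}, stated as Theorem \ref{thm:virtual}. The proof in \cite{AGV} rests on the same result, which says nothing about supports or about the homotopy type of spaces of data. In setting (R) we use only classical Floer analysis. No lemma proved in \cite{AGV} is used. We do not discuss the extension to open manifolds given in an appendix of that paper.
\end{rem}

\subsection{Strategy, and relation to earlier work}
We keep the overall plan of \cite{AGV}. Floer data form a multicategory $\cP$ over $\cO$, the Floer complexes form a $\cP$-algebra, and $SC^*_\cO(K)$ is a completed bar construction. The use of Hamiltonian terms $H\otimes\alpha$ with real weights, and the convexity argument for them, also come from \cite{AGV}. We replace the two long steps of that proof.

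The first step identifies the homotopy type of the spaces of broken Floer data. In \cite[Section 2]{AGV}, a family may have arbitrary gluing data near each face of a cube, and is deformed to an unbroken family by patching local deformations. Here the data live on little discs, where they compose strictly, and a cube carries a single tree whose edge lengths are monomials in the coordinates. Multiplying all lengths by a new coordinate removes all breaking. This is a cubical form of the Boardman--Vogt construction \cite{BV}; Salvatore \cite{Sal} related that construction to compactified configuration spaces.

The second step is the comparison with the telescope. In \cite[Section 5]{AGV} it passes through PROPs, ordered colours, dg-flatness, homotopy pushout squares and a model structure. We observe instead that the right $\cP$-module $\cO$ is resolved by the telescope of the representable modules $\cP(-;y_i)$. The bar construction of $\cP(-;y_i)$ is equivalent to $\CF(y_i)$ by May's extra degeneracy \cite{May}, and the theorem follows. The idea is that of the usual cofinality arguments \cite{HV}, applied directly to the multicategory. For the Lagrangian analogue, a comparison through weighted homotopy colimits appears in \cite{AGV2}.

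\subsection{Outline}
Section \ref{sec:data} constructs the multicategory, and Section \ref{sec:functor} its action on Floer complexes. Section \ref{sec:algebra} proves Theorems \ref{thm:main} and \ref{thm:floer}, and Section \ref{sec:comparison} proves Theorem \ref{thm:comparison}. The appendix contains two short lemmas on cubical chains. Sections \ref{sec:regular} and \ref{sec:perturb} concern only setting (R).

\section{A multicategory of Floer data}\label{sec:data}

In this section we define cubes of broken Floer data, and we compute their homology when the output Hamiltonian is large. All arities $k$ are at least $1$.

\subsection{Framed discs}\label{sec:discs}
Let $\cE(k)$ be the space of tuples $(a_i,b_i)\in\bC\times\bC^*$, $1\le i\le k$, for which the discs $|z-a_i|\le2|b_i|$ are disjoint and lie in $\{|z|<1/2\}$. For $k=1$ we also require $a_1=0$. This is an open subset of a vector space.

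The curve $\Sigma=\bC\setminus\{a_1,\dots,a_k\}$ has cylindrical ends
\[
z=a_i+b_ie^{2\pi(s+\mathrm it)},\ s\le0\quad\text{(inputs)},\qquad z=e^{2\pi(s+\mathrm it)},\ s\ge0\quad\text{(output)}.
\]
The annuli $|b_i|\le|z-a_i|\le2|b_i|$ and $1/2\le|z|\le1$ are the \emph{collars} of these ends. Configurations are composed by inserting one into the $i$th end of another through $z\mapsto a_i+b_iz$. To \emph{glue with parameter} $r\in(0,1]$ is to use $z\mapsto a_i+r^2b_iz$ instead.

We use the standard description of $\fM(k)$ as a Fulton--MacPherson space; see \cite[Section 2.2]{BES} and \cite{Sinha}. Its interior consists of $k$ distinct points $a_i\in\bC$, each with a unit vector, modulo translations and positive dilations. It is compactified by recording the directions of the vectors $a_i-a_j$ and the ratios $|a_i-a_j|/|a_i-a_l|\in[0,\infty]$. The result is a manifold with corners, and operadic composition is the limit of gluing as $r\to0$. We need three elementary facts.

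\begin{enumerate}
\item[(a)] \emph{The map $\cE(k)\to\fM(k)$ recording $(a_i,b_i/|b_i|)$ is a homotopy equivalence.} Indeed, the admissible radii $|b_i|$ form a non-empty convex set, the group of translations and dilations is contractible, and a manifold with corners is equivalent to its interior.
\item[(b)] \emph{Gluing a tree of configurations with parameters $r_e\in[0,1]$, where $r_e=0$ means operadic composition, is a continuous map to $\fM(k)$.} Indeed, $a_i-a_j$ is a monomial in the $r_e$ times a nowhere vanishing continuous function, and of the monomials for $(i,j)$ and $(i,l)$ one divides the other.
\item[(c)] \emph{The symmetric group $S_k$ acts freely on $\fM(k)$.} Indeed, a map $z\mapsto\rho z+a$ with $\rho>0$ which preserves a finite set of at least two points is the identity. Apply this to each component, starting at the root.
\end{enumerate}

\subsection{Floer data}
\begin{defin}\label{def:datum}
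A \emph{Floer datum} from $\vec x=(x_1,\dots,x_k)$ to $y$ consists of a point of $\cE(k)$, a closed $1$-form $\alpha$ on $\Sigma$, a function $H$ on $\Sigma\times M$, and compatible almost complex structures $J_z$ for $z\in\Sigma$, all smooth, such that:
\begin{enumerate}
\item $\alpha=w_i\,dt$ on the $i$th input end and its collar, for a constant $w_i\ge2^{1-k}$, and $\alpha=dt$ on the output end and its collar;
\item $(w_iH,J)=(H^{x_i}_t,J^{x_i}_t)$ on the $i$th input end, and $(H,J)=(H^y_t,J^y_t)$ on the output end;
\item the function $\Omega$ on $\Sigma\times M$ defined by $d_\Sigma H\wedge\alpha=\Omega\,d\mathrm{vol}_\bC$ is non-negative and not identically zero.
\end{enumerate}
We write $\cD(\vec x;y)$ for the set of Floer data. A family is \emph{smooth} if its configuration varies smoothly and $(\alpha,H,J)$ is smooth on the total space of the curves.
\end{defin}

By Stokes' theorem $\sum w_i=1$, and $H^{x_1}\ne H^y$ when $k=1$. A \emph{continuation datum} is a Floer datum with $k=1$, $b_1>0$ and $\alpha=dt$. Any monotone homotopy between distinct Hamiltonians, constant for large $|s|$, is of this form once $b_1$ is chosen small.

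To compose a datum $(\alpha',H',J')$ with output $x_i$ into the $i$th input of $(\alpha,H,J)$, compose the configurations and use $(w_i\alpha',H'/w_i,J')$ on the inserted unit disc. Along the boundary circle both sides agree to infinite order with the cylindrical datum of $x_i$. The result is therefore smooth, also in families. The bound on the weights is preserved since $2^{1-k}2^{1-k'}=2^{1-(k+k'-1)}$. This composition is strictly associative and equivariant. Gluing with parameter $r\in(0,1]$ is defined in the same way, with the cylindrical datum on the intervening neck.

\subsection{Cubes with necks}
Trees are rooted, have labelled leaves, and have at least one incoming edge at each vertex. They are taken up to isomorphism.

\begin{defin}\label{def:cube}
An \emph{$n$-cube} of $\cF(\vec x;y)$ consists of:
\begin{enumerate}
\item a tree $\Gamma$ whose edges are labelled by objects, with $\vec x$ on the leaves and $y$ on the root edge;
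\item for each vertex, a smooth family of Floer data over $[0,1]^n$, from the labels of its incoming edges to the label of its outgoing edge;
\item for each internal edge $e$, a subset $S_e\subset\{1,\dots,n\}$.
\end{enumerate}
\end{defin}

Such a cube represents a family of possibly broken Floer data. At the point $p\in[0,1]^n$, glue each internal edge with parameter
\begin{equation}\label{eq:neck}
r_e(p)=1-\prod_{j\in S_e}p_j,
\end{equation}
leaving a node where $r_e(p)=0$. In particular, an edge with $S_e=\emptyset$ is a node throughout.

Formula \eqref{eq:neck} dictates the cubical structure. For the face $p_j=1$, restrict the families and delete $j$ from every $S_e$. For the face $p_j=0$, restrict the families and contract each edge with $j\in S_e$, composing the data at its endpoints. A degeneracy adds a coordinate which appears nowhere, and permutations rename the coordinates. Since composition of data is associative, $\cF(\vec x;y)$ is a symmetric cubical set.

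An $n$-cube and an $n'$-cube are composed by grafting their trees over $[0,1]^n\times[0,1]^{n'}$, with $S_e=\emptyset$ on the new edge. After adjoining formal identities, the chains $C_*\cF(\vec x;y)$ form a differential graded symmetric multicategory. By fact (b), forgetting $(\alpha,H,J)$ defines a multifunctor
\[
\pi\colon C_*\cF\to\cO.
\]
It sends each continuation datum to the unit $1\in\cO(1)$.

\subsection{The forgetful map}
Write $y\gg\vec x$ if, at every point of $M$,
\begin{equation}\label{eq:gg}
\max_{i,t}\ \max\bigl(H^{x_i}_t,\,2^{k-1}H^{x_i}_t\bigr)<\min_tH^y_t.
\end{equation}

\begin{prop}\label{prop:type}
If $y\gg\vec x$, then $\pi\colon C_*\cF(\vec x;y)\to\cO(k)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
\emph{Step 1: removing the necks.} The cubes with one vertex are the smooth cubes of $\cD=\cD(\vec x;y)$. Given any cube $c$, define $Pc$ by adding a coordinate $p_0$, on which the vertex data do not depend, and adding $0$ to every $S_e$. This commutes with faces, degeneracies and permutations. The face $p_0=1$ of $Pc$ is $c$, and the face $p_0=0$ has one vertex. If $c$ has one vertex, so does $Pc$. By Lemma \ref{lem:prism}, the inclusion $C_*^{sm}\cD\to C_*\cF(\vec x;y)$ is a quasi-isomorphism.

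\emph{Step 2: forgetting the data.} Fix a compatible structure $J_*$. The map $J\mapsto(J+J_*)^{-1}(J-J_*)$ identifies the compatible structures with a convex set of tensors, and we interpolate linearly in this sense. Choose a smooth function $F$ on $M$ lying strictly between the two sides of \eqref{eq:gg}. Since $1\le1/w_i\le2^{k-1}$, we have
\[
H_t^{x_i}/w_i<F<H^y_t
\]
for all admissible weights.

Given a configuration and a form $\alpha$ satisfying Definition \ref{def:datum}(1), define $(H_\alpha,J_\alpha)$ as follows. On the ends it is prescribed. Away from the ends and collars it is $(F,J_*)$. On each collar it interpolates linearly, using a fixed monotone cut-off function of $s$. On the collars $\alpha$ is a positive multiple of $dt$ and $\partial_sH_\alpha\ge0$, so we obtain a Floer datum. Moreover $\Omega>0$ on $\{z\}\times M$ for some $z$ in the output collar.

Next choose a form $\alpha_0$ with weights $1/k$, depending smoothly on the configuration. Locally on $\cE(k)$ this is possible because $\frac1{2\pi k}\sum d\arg(z-a_i)$ differs from the required form by an exact form near each end and its collar, and one can subtract the differential of a cut-off primitive. The conditions on $\alpha$ are convex, so a partition of unity on $\cE(k)$ gives a global choice.

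Thus $(\alpha_0,H_{\alpha_0},J_{\alpha_0})$ is a section of $\cD\to\cE(k)$. Two linear homotopies deform $\cD$ onto it. The first fixes $\alpha$ and moves $(H,J)$ to $(H_\alpha,J_\alpha)$; it stays in $\cD$ because $\Omega$ is linear in $H$. The second moves $\alpha$ to $\alpha_0$, carrying $(H_\alpha,J_\alpha)$ along. Both preserve smooth families, so $C_*^{sm}\cD\to C_*^{sm}\cE(k)$ is a chain homotopy equivalence.

\emph{Step 3.} The maps $C_*^{sm}\cE(k)\to C_*\cE(k)\to\cO(k)$ are quasi-isomorphisms, by Lemma \ref{lem:smooth} and fact (a). Their composite with the map of Step 2 is the restriction of $\pi$ to $C_*^{sm}\cD$.
\end{proof}

\section{The Floer functor}\label{sec:functor}

We now let the cubes act on Floer complexes. The operations count rigid solutions of $(du-X_H\otimes\alpha)^{0,1}=0$, weighted by $T^{E(u)}$, where $E(u)$ is the topological energy. This energy is non-negative because $\Omega\ge0$.

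\subsection{Virtual counts}
We state Abouzaid's theorem in the form used in \cite[Section 3]{AGV}. It concerns families over $[0,1]^n$ of trees of punctured genus $0$ curves with cylindrical ends, whose components carry data as in Definition \ref{def:datum}, with no condition on collars.

For a face $f$, let $W_f$ be the product of the interior of $f$ with a fixed short interval in each normal direction. A \emph{gluing atlas} presents the family over each $W_f$ by a tree $\Gamma_f$, a smooth family of data modelled on $\Gamma_f$, and smooth gluing parameters $W_f\to[0,1)$ for its internal edges. Each parameter vanishes on $f$, and on each open face it vanishes either identically or nowhere. For $f\subset f'$, the data modelled on $\Gamma_{f'}$ are obtained on the overlap by gluing the edges of $\Gamma_f$ which do not survive in $\Gamma_{f'}$.

\begin{thm}[{\cite[Propositions 9.10 and 12.9]{Abo}}]\label{thm:virtual}
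In setting (V), virtual counts define complexes $\CF(x)$, freely generated over $\Lambda$ by the $1$-periodic orbits, and a map
\[
\Phi_c\colon\CF(x_1)\otimes\dots\otimes\CF(x_k)\to\CF(y)
\]
of degree $-n$ for each family $c$ over $[0,1]^n$ with a gluing atlas, such that:
\begin{enumerate}
\item $d\,\Phi_c-(-1)^n\Phi_c\,d=\Phi_{\partial c}$;
\item $\Phi_c$ vanishes if $c$ is degenerate, and a permutation of the coordinates multiplies it by the sign of that permutation;
\item relabelling inputs and grafting families correspond to permuting tensor factors and composing maps;
\item these complexes and maps are natural under symplectomorphisms.
\end{enumerate}
\end{thm}

Properties (1)--(3) say that $\Phi$ is a multifunctor. Property (4) expresses the invariance of virtual counts under isomorphisms of Kuranishi presentations, and is used in the same way in \cite{AGV}.

Each cube of Definition \ref{def:cube} has a canonical gluing atlas. Given a face $f$, keep the edges $e$ for which $p_j=1$ on $f$ for all $j\in S_e$, and glue the others. On $W_f$, Formula \eqref{eq:neck} gives $r_e\in[0,1)$ for a kept edge and $r_e\in(0,1]$ for a glued edge. On each open face, $r_e$ vanishes identically or nowhere. Gluings at different edges commute, so these presentations form an atlas, compatibly with faces, degeneracies, permutations and grafting. Hence Theorem \ref{thm:virtual} applies to $C_*\cF$.

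\subsection{Regular cubes}\label{sec:regular}
In setting (R) we make three restrictions, each invariant under symplectomorphisms.

First, we keep only the objects $(H,J)$ for which $J$ is independent of $t$ and the pair is regular in the sense of Hofer and Salamon. In particular, simple $J$-spheres and Floer trajectories are regular, and $J$-spheres of Chern number zero miss the periodic orbits and the trajectories of index at most $2$. For generic $J$, the Hamiltonians with this property are dense \cite{HS,FHS}. (Here and below, spheres are non-constant.)

Second, we keep only the \emph{strict} Floer data, for which $\Omega>0$ on $\{z\}\times M$ for some $z\in\Sigma$. Strictness is preserved by composition and by the homotopies in Proposition \ref{prop:type}, so that proposition remains true. In setting (R), $\cF$ denotes the cubes built from these objects and data.

Third, we impose transversality. A \emph{solution} over an open face $f$ of a cube is a point of $f$ together with a finite energy solution on each component of the corresponding curve. We do not require the orbits to match at the nodes. Its \emph{dimension} $d$ is the sum of the Fredholm indices and $\dim f$. A cube is \emph{regular} if every solution $u$ with $d\le1$, over every open face $f$, satisfies two conditions:
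\begin{itemize}
\item the linearised operator, extended by the tangent space of $f$, is onto;
\item for no $z$ does a $J_z$-sphere of Chern number zero pass through $u(z)$.
\end{itemize}

\begin{lem}\label{lem:regular}
The regular cubes form a sub-multicategory $\cF^{reg}$, on which signed counts define operations with the properties listed in Theorem \ref{thm:virtual}, over any ring $\Bbbk$.
\end{lem}

\begin{proof}
Regularity is clearly preserved by faces, degeneracies and permutations. A regular cube has no solutions with $d<0$. A solution with $d\le1$ for a graft of two regular cubes is thus a pair of solutions with $d\le1$, so the graft is regular.

Consider a Gromov--Floer limit of solutions with $d\le1$ and bounded energy. It consists of a solution of dimension $d'$ over a face of relative codimension $m$, together with Floer trajectories and spheres, and
\[
d=d'+m+\sum\operatorname{ind}(\text{trajectories})+2\sum c_1(\text{spheres}).
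\]
The last three terms are non-negative, so $d'\le1$, and hence $d'\ge0$. Therefore every sphere has Chern number zero, and every trajectory has index at most $1$. The regularity conditions now exclude spheres altogether.

So for $d=0$ there are finitely many solutions below each energy level. For $d=1$ the limits are either rigid solutions over a face of codimension one, or rigid solutions with one trajectory of index $1$ attached. Standard gluing, with coherent orientations \cite{FH}, gives property (1). In this count, a trajectory at a node which persists over the whole cube arises from both sides of the node, and the two contributions cancel. Properties (2)--(4) follow from the corresponding identifications of oriented moduli spaces. The counts are defined over $\bZ$, and we then change coefficients to $\Bbbk$.
\end{proof}

\subsection{Perturbing to regular cubes}\label{sec:perturb}
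\begin{lem}\label{lem:perturb}
The inclusion $C_*\cF^{reg}(\vec x;y)\to C_*\cF(\vec x;y)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:prism}, perturbing finitely many cubes by a single formula. Let $J^1,\dots,J^N$ be the almost complex structures labelling their edges.

At each point of each cube, compose all the vertex data. The result is a datum on the plane, divided by circles into one region for each vertex. On these circles and on the ends, $\Omega=0$ and $J_z$ is one of the $J^l$. By strictness and compactness there is $\epsilon>0$ such that every region contains a point $z$ with $\Omega>2\epsilon$ on $\{z\}\times M$. Let $\chi$ be a cut-off function equal to $0$ below $\epsilon$ and to $1$ above $2\epsilon$, and put
\[
\lambda(J)=\prod_l\exp\bigl(-\|J-J^l\|_{L^2}^{-2}\bigr).
\]
Given a function $h$ on $\bC\times M$ and sections $\xi_z$ of $\mathfrak{sp}(TM)$ for $z\in\bC$, both small, perturb the composite datum by
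\begin{equation}\label{eq:perturb}
H\mapsto H+p_0\,\chi(\Omega)\,h,\qquad J_z\mapsto e^{p_0\lambda(J_z)\xi_z}\,J_z\,e^{-p_0\lambda(J_z)\xi_z},\qquad p_0\in[0,1].
\end{equation}
The change vanishes on the ends and to infinite order along the circles, so it is a change of the individual vertex data. These remain monotone and strict, because $H$ changes only where $\Omega\ge\epsilon$. Since \eqref{eq:perturb} refers only to the composite datum, it commutes with faces, degeneracies and permutations. It therefore defines a prism $P$ starting at the given cubes.

Consider an open face of $Pc$ on which $p_0>0$, and a solution $u$ over it. Each component contains an open set on which $\chi(\Omega)=1$ and $\alpha\neq0$, and the sets for different components are disjoint. On these sets, varying $h$ changes $(X_H\otimes\alpha)^{0,1}$ arbitrarily along the graph of $u$. By unique continuation, the universal space of solutions is cut out transversely, and evaluation at any given point of the domain is a submersion, even with $\xi$ held fixed; compare \cite[Chapters 3 and 8]{MS}.

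Where $\lambda(J_z)\ne0$, varying $\xi$ changes $J_z$ arbitrarily, so the universal space of simple $J_z$-spheres is cut out transversely. Elsewhere, including on the necks and ends, $J_z$ is one of the regular structures $J^l$. In either case, the triples consisting of a solution $u$, a point $z$, and a simple sphere of Chern number zero through $u(z)$ have expected dimension
\[
d+2+(\dim M-4)-\dim M=d-2.
\]
Every sphere of Chern number zero covers a simple one. So the Sard--Smale theorem, in Floer's Banach space of smooth perturbations, gives a small pair $(h,\xi)$ for which the regularity conditions hold on all faces with $p_0>0$. The face $p_0=1$ of $Pc$ is then regular, and $Pc$ is regular whenever $c$ is.
\end{proof}

The perturbation changes neither the discs nor $\alpha$, so it preserves continuation data. In particular, regular acceleration data exist.

Set $\cP=C_*\cF$ in setting (V) and $\cP=C_*\cF^{reg}$ in setting (R), with identities adjoined. We have proved the following.

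\begin{cor}\label{cor:summary}
The Floer complexes form a $\cP$-algebra, and the group of symplectomorphisms acts compatibly on $\cP$ and on this algebra. The multifunctor $\pi\colon\cP\to\cO$ is invariant under this action, and is a quasi-isomorphism on $\cP(\vec x;y)$ whenever $y\gg\vec x$. \qed
\end{cor}

\section{The algebra of a compact subset}\label{sec:algebra}

In this section we define $SC^*_\cO(K)$ and prove Theorems \ref{thm:main} and \ref{thm:floer}. Let $\cP_K\subset\cP$ be the full sub-multicategory of objects whose Hamiltonians are negative on $K$. All objects below belong to $\cP_K$.

\subsection{The bar construction}
A \emph{right module} $\cR$ consists of complexes of abelian groups $\cR(\vec x)$, with actions of the symmetric groups by relabelling, and with associative, unital and equivariant maps which compose elements of $\cP_K$ into the inputs. The representable module $\cP_K(-;y)$ is an example. So is $\cO$, with $\cO(\vec x)=\cO(k)$ and the action given by $\pi$.

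For a family $X=(X_x)$ of complexes over $\Lambda$, put
\begin{equation}\label{eq:circ}
\cR\circ X=\bigoplus_{[\vec x]}\cR(\vec x)\otimes_{\bZ[\Aut\vec x]}\bigl(X_{x_1}\otimes_\Lambda\dots\otimes_\Lambda X_{x_k}\bigr).
\end{equation}
The sum runs over non-empty sequences up to reordering, and $\Aut\vec x\subset S_k$ is the stabiliser of $\vec x$. Equivalently, one sums over all sequences and takes coinvariants for $S_k$, so no choices are involved.

The free algebra monad of $\cP_K$ is $(\bF X)_y=\cP_K(-;y)\circ X$. The two-sided bar construction \cite{May} is the simplicial complex
\[
B_n(\cR)=\cR\circ\bF^n\CF.
\]
The face $d_0$ is the action on $\cR$, the inner faces are compositions in $\cP_K$, and $d_n$ is the action $\Phi$ on $\CF$. Degeneracies insert identities. We write $B(\cR)$ for the total complex $\bigoplus_nB_n(\cR)[n]$, with differential
\[
D=\sum_{j=0}^n(-1)^jd_j+(-1)^nd.
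\]

\begin{defin}
The complex $SC^*_\cO(K)$ is the completion of $B(\cO)$.
\end{defin}

\begin{lem}\label{lem:free}
In each degree, $\cO(k)$ and $\cP(\vec x;y)$ are free $\bZ[\Aut\vec x]$-modules.
\end{lem}

\begin{proof}
These groups have bases, up to sign, of cubes modulo permutations of coordinates. If a relabelling fixes such a class, it fixes the image in $\fM(k)$ of the corner $p=0$. It is then trivial by fact (c) of Section \ref{sec:discs}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:free} and \eqref{eq:circ}, both $\bF X$ and $\cO\circ X$ are free over $\Lambda$ when $X$ is. Thus $B(\cO)$ is free. Its completion consists of the families of coefficients tending to zero, and is complete and torsion free.

The complex $\cO\circ X$ is the free $\cO$-algebra on $\bigoplus_xX_x$. So each $B_n(\cO)$ is an $\cO$-algebra, and the faces and degeneracies are algebra maps; for $d_0$ this uses that $\pi$ is a multifunctor. The shuffle map is natural, associative and symmetric \cite{EM}, so it makes the total complex $B(\cO)$ an $\cO$-algebra. The operations are $\Lambda$-multilinear, and hence pass to the completion. This gives (1).

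If $K\subset K'$, then $\cP_{K'}\subset\cP_K$, which gives an inclusion of simplicial $\cO$-algebras. A symplectomorphism $\psi$ gives an isomorphism $\cP_K\to\cP_{\psi K}$ over $\cO$, together with an isomorphism of the Floer algebras. These inclusions and isomorphisms compose strictly and commute with each other, and the bar construction is functorial. This gives (2) and (3). \qed

\subsection{Proof of Theorem \ref{thm:floer}}
We write $[a]\in B_0(\cO)$, $[\mu|\vec a]\in B_1(\cO)$ and $[\mu|\mu'|a]\in B_2(\cO)$ for the elements whose $\cO$-factor is the unit. Here $\mu,\mu'$ are chains in $\cP_K$, and $\vec a=a_1\otimes\dots\otimes a_k$ is a tensor of Floer cochains. We abbreviate $\Phi_\mu(\vec a)$ to $\mu\vec a$.

Set $\iota_x(a)=[a]$, which is a chain map. By the definition of $D$,
\begin{equation}\label{eq:D1}
D[\mu|\vec a]=\pi(\mu)\bigl([a_1],\dots,[a_k]\bigr)-[\mu\vec a]-[\partial\mu|\vec a]-(-1)^{|\mu|}[\mu|d\vec a].
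\end{equation}
If $\mu$ is a cycle, this says that $\vec a\mapsto[\mu|\vec a]$ is the required homotopy. For a continuation datum $\mu$ we have $\pi(\mu)=1$, so it is a homotopy between $\iota_x$ and $\iota_y\Phi_\mu$. \qed

\begin{rem}\label{rem:other}
Our conventions omit continuation maps between equal Hamiltonians and, in setting (R), non-strict homotopies and time-dependent $J^x$. Theorem \ref{thm:floer} extends to all such continuation maps, using the standard fact that a composite of monotone continuation maps is homotopic to any monotone continuation map with the same ends.

For a regular pair $x$ which is not one of our objects, set $\iota_x=\iota_y\kappa$, where $\kappa$ is a continuation map to a larger object $y$ of $\cP_K$. Then $\iota_x\simeq\iota_y\kappa$ for every $x$ and every such $y$ and $\kappa$, as one sees by passing to a common larger object. Given a monotone continuation map $\phi$ from $x$ to $x'$, choose $y$ larger than both, with maps $\kappa$ and $\kappa'$. Then $\iota_{x'}\phi\simeq\iota_y\kappa'\phi\simeq\iota_y\kappa\simeq\iota_x$.
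\end{rem}

\section{Comparison with the telescope}\label{sec:comparison}

We prove Theorem \ref{thm:comparison} by replacing the module $\cO$ in $B(\cO)$ with a telescope of representable modules. All homotopies in this section are $\Lambda$-linear, so they pass to completions.

\subsection{Changing the module}
\begin{lem}\label{lem:change}
Let $\cR\to\cR'$ be a map of right modules. Suppose that each $\cR(\vec x)\to\cR'(\vec x)$ is a quasi-isomorphism of non-negatively graded chain complexes of free $\bZ[\Aut\vec x]$-modules. Then $B(\cR)\to B(\cR')$ is a chain homotopy equivalence.
\end{lem}

\begin{proof}
Let $\cN$ be the cone of $\cR\to\cR'$. The cone of $B(\cR)\to B(\cR')$ is $B(\cN)$, and we must contract it. Each $\cN(\vec x)$ is an acyclic, bounded below complex of free $\bZ[\Aut\vec x]$-modules, so it has an equivariant contraction. By \eqref{eq:circ}, these induce a contraction $h_n$ of each $B_n(\cN)$ for the internal differential $d$. With $h=\bigoplus_n(-1)^nh_n$, we have
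\[
Dh+hD=1+\nu,
\]
where $\nu$ lowers $n$. Thus $\nu$ is a locally nilpotent chain map, and $1+\nu$ is a null-homotopic automorphism of $B(\cN)$. The identity is therefore null-homotopic.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comparison}}
Fix an acceleration datum $(y_i,\kappa_i)$ for $K$. The comparison map is the completion of
\[
\gamma\colon\Tel\CF(y_i)\to B(\cO),\qquad\gamma(a)=[a],\quad\gamma(qa)=-[\kappa_i|a].
\]

\emph{Step 1: resolving $\cO$.} Let $\cR_i=\cP_K(-;y_i)$. Composition with $\kappa_i$ is a map of right modules $\cR_i\to\cR_{i+1}$, and it commutes strictly with $\pi$ because $\pi(\kappa_i)=1$. We obtain a map of right modules
\begin{equation}\label{eq:resolution}
\Tel\cR_i\to\cO,
\end{equation}
equal to $\pi$ on $\cR_i$ and to zero on $q\cR_i$.

Fix $\vec x$. The left side of \eqref{eq:gg} is a continuous function on $M$ which is negative on $K$. The open subsets of $S^1\times M$ on which $H^{y_i}$ exceeds this function increase with $i$ and cover $S^1\times M$. By compactness, $y_i\gg\vec x$ for all large $i$. The homology of a telescope is the direct limit of the homologies, so \eqref{eq:resolution} is a quasi-isomorphism by Corollary \ref{cor:summary}. Lemmas \ref{lem:free} and \ref{lem:change} give a chain homotopy equivalence
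\[
\Pi\colon\Tel B(\cR_i)\cong B(\Tel\cR_i)\to B(\cO).
\]
The isomorphism here replaces $q$ by $(-1)^nq$ in simplicial degree $n$.

\emph{Step 2: the representable modules.} We have $B_n(\cR_i)=(\bF^{n+1}\CF)_{y_i}$, and inserting the identity of $y_i$ at the root is an extra degeneracy. Hence the augmentation $B(\cR_i)\to\CF(y_i)$, given by $\Phi$ on $B_0$, is a chain homotopy equivalence \cite[Section 9]{May}. These augmentations commute strictly with the $\kappa_i$, so they define a map
\[
\varepsilon\colon\Tel B(\cR_i)\to\Tel\CF(y_i).
\]
Its cone is a telescope of contractible complexes, and is therefore contractible. So $\varepsilon$ is a chain homotopy equivalence.

Use the bracket notation in $B(\cR_i)$ with the identity of $y_i$ in place of the unit of $\cO$. For $a\in\CF(y_i)$, define
\[
\sigma(a)=[a],\qquad\sigma(qa)=q[a]-[\kappa_i|a].
\]
Since $D[\kappa_i|a]=\kappa_i[a]-[\kappa_ia]-[\kappa_i|da]$ in $B(\cR_{i+1})$, this is a chain map $\Tel\CF(y_i)\to\Tel B(\cR_i)$. It satisfies $\varepsilon\sigma=1$ and $\Pi\sigma=\gamma$. Thus $\sigma$, and hence $\gamma$, is a chain homotopy equivalence.

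\emph{Step 3: restriction maps.} Let $K\subset K'$. As usual, take acceleration data $(y_i,\kappa_i)$ for $K$ and $(y'_i,\kappa_i')$ for $K'$ with $H^{y_i'}<H^{y_i}$, and continuation data $\phi_i$ from $y_i'$ to $y_i$. There are $1$-chains $g_i$ of possibly broken continuation data with
\[
\partial g_i=\kappa_i\phi_i-\phi_{i+1}\kappa_i'.
\]
To construct them, glue each of the two broken data, shrink $b_1$ to a common value, and interpolate linearly. In setting (R), apply the prism \eqref{eq:perturb} to obtain a regular chain with the same boundary. Every cube of $g_i$ projects to a constant cube, so $\pi(g_i)=0$.

The restriction map of \cite{Var} is the completion of the map given by $r(a)=\phi_ia$ and $r(qa)=q\phi_ia-g_ia$. Define $\Theta\colon\Tel\CF(y_i')\to B(\cO)$ by
\[
\Theta(a)=[\phi_i|a],\qquad\Theta(qa)=[\kappa_i|\phi_i|a]-[\phi_{i+1}|\kappa_i'|a]-[g_i|a].
\]
For continuation data $\mu$ and $\mu'$ we have
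\[
D[\mu|\mu'|a]=[\mu'|a]-[\mu\mu'|a]+[\mu|\mu'a]+[\mu|\mu'|da].
\]
Together with \eqref{eq:tel} and \eqref{eq:D1}, this gives
\begin{align*}
(D\Theta+\Theta d)(a)&=[a]-[\phi_ia],\\
(D\Theta+\Theta d)(qa)&=-[\kappa_i'|a]+[\kappa_i|\phi_ia]+[g_ia].
\end{align*}
The right sides are the values of $\gamma'-\gamma r$, where $\gamma'$ is the comparison map for $K'$ followed by the inclusion of bar constructions. After completion, $\Theta$ is therefore a homotopy in the square
\[
\begin{tikzcd}
SC^*_M(K')\ar[r]\ar[d]&SC^*_M(K)\ar[d]\\
SC^*_\cO(K')\ar[r]&SC^*_\cO(K).
\end{tikzcd}
\]
This completes the proof. \qed

\appendix
\section{Symmetric cubical chains}\label{sec:cubes}

A symmetric cubical set $X$ has sets of $n$-cubes with faces, degeneracies and permutations of coordinates, obeying the same relations as for singular cubes in a space. Its \emph{symmetric normalised chains} are freely generated by the cubes, modulo degenerate cubes and the relations $\tau c=\operatorname{sgn}(\tau)c$ for permutations $\tau$. Products of cubes make this construction lax symmetric monoidal.

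A cube fixed by an odd permutation gives a $2$-torsion class. We write $C_*X$ for the quotient by torsion. It is free on the orbits of the remaining non-degenerate cubes, and is still lax symmetric monoidal. For a space we use continuous cubes, and $C_*^{sm}$ refers to smooth ones. We set $\cO(k)=C_*\fM(k)$.

Dividing by torsion loses nothing. An algebra over $\cO$ is in particular an algebra over the chains before this quotient. The operations $\Phi$ descend to the quotient, since they are defined over $\bZ$ or over a field of characteristic $0$.

A \emph{prism} on a symmetric cubical subset $Y\subset X$ assigns to each cube $c$ of $Y$ a cube $Pc$ of $X$ with one more coordinate $p_0$. We require that $P$ commute with faces, degeneracies and permutations in the other coordinates, and that a fixed one of the two faces in the direction $p_0$ be $c$. If $c'$ denotes the opposite face, then, for a suitable overall sign of $P$,
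\begin{equation}\label{eq:prism}
\partial Pc+P\partial c=c'-c.
\end{equation}
The same formula shows that homotopic maps of spaces induce chain homotopic maps.

\begin{lem}\label{lem:prism}
Let $X'\subset X$ be a symmetric cubical subset. Suppose that every finitely generated $Y\subset X$ has a prism such that $c'\in X'$ for all $c$, and $Pc\in X'$ whenever $c\in X'$. Then $C_*X'\to C_*X$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $\zeta$ be a chain with $\partial\zeta\in C_*X'$, and let $Y$ be generated by its cubes. By \eqref{eq:prism}, $\zeta+\partial P\zeta=\zeta'-P\partial\zeta$ lies in $C_*X'$. So the relative homology vanishes.
\end{proof}

Smoothing by Bernstein polynomials is a classical device, and it respects all the cubical operations.

\begin{lem}\label{lem:smooth}
If $U$ is open in a finite-dimensional vector space, then $C_*^{sm}U\to C_*U$ is a quasi-isomorphism.
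\end{lem}

\begin{proof}
For a continuous cube $c$, let
\[
\beta_Nc(p)=\sum_{m\in\{0,\dots,N\}^n}c(m/N)\prod_{j=1}^n\binom N{m_j}p_j^{m_j}(1-p_j)^{N-m_j}.
\]
The operator $\beta_N$ commutes with faces, degeneracies and permutations, and $\beta_Nc\to c$ uniformly. Given finitely many cubes, take $N$ so large that $Pc=(1-p_0)c+p_0\beta_Nc$ lies in $U$ for each of them. The cube $\beta_Nc$ is smooth, and $Pc$ is smooth when $c$ is, so Lemma \ref{lem:prism} applies.
\end{proof}

\end{document}
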